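\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathbb B}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Central sequences and regular subalgebras]{Central sequences, regular subalgebras, and bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chifan, Sinclair, and Udrea located the central sequences of crossed products by groups with a weak form of negative curvature. For groups with an unbounded quasi-cocycle into a mixing representation, we extend their theorem to sequences which asymptotically commute only with a suitably non-amenable quasi-regular subalgebra. In particular, every regular subfactor of the factor of an exact, i.c.c., acylindrically hyperbolic group is amenable or full. For sequences central in the whole crossed product we obtain a sharper conclusion, find a necessary and sufficient condition for it, and verify this condition from a bounded cohomology class of any degree. We also show that all the groups they consider are (relatively) properly proximal.
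\end{abstract}

\maketitle

\section*{Introduction}

The Fourier coefficients of a central sequence in a crossed product $A\rtimes\G$ determine a conjugation-invariant mean on $\G$. Choda \cite{Cho} used this to prove fullness for strongly ergodic actions of groups which are not inner amenable. Chifan, Sinclair, and Udrea \cite{CSU} later located central sequences under a weak negative curvature assumption on $\G$, expressed through quasi-cocycles and arrays.

A sequence which asymptotically commutes only with a subalgebra gives no such mean, and locating it is a harder problem. For regular subalgebras, this problem contains both primeness and the absence of Cartan subalgebras. Ozawa's work \cite{Oz1} provides tools for bi-exact groups, and Peterson's work \cite{Pet} does so for groups with a genuine cocycle. Peterson passes from a subalgebra to its normalizer by means of a deformation, and a quasi-cocycle yields only an approximate deformation. The primeness question raised in \cite{CSU} was settled only recently, by Chifan \cite{Chi}. Here we treat asymptotic commutants of quasi-regular subalgebras, which need not commute with anything non-trivial in the crossed product itself.

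\subsection*{Statement of results}

\begin{notation}
Throughout, $\G$ is a countable group and $\GG$ is a non-empty family of subgroups. Given a trace preserving action on a tracial von Neumann algebra $(A,\tau)$, we write $M=A\rtimes\G$. We fix a free ultrafilter $\omega$ on $\mathbb N$ and identify $A^\omega\vee M\subset M^\omega$ with $A^\omega\rtimes\G$.

As in \cite{CSU}, condition $\NC(\GG)$ asks for a non-amenable representation $\pi$ together with one of two things: a symmetric array into $\pi$ which is proper relative to $\GG$, or an unbounded quasi-cocycle into $\pi$, where in the second case $\pi$ is mixing relative to $\GG$. For $\GG=\{\{e\}\}$ we write $\NC$.
\end{notation}

The main theorem of \cite{CSU} assumes that $A$ is amenable and that $\NC(\GG)$ holds. It places each element of $M'\cap M^\omega$ in the algebra generated by $M$ and finitely many of the algebras $(A\rtimes\Sigma)^\omega$, $\Sigma\in\GG$. Under $\NC$ this reads $M'\cap M^\omega\subset A^\omega\rtimes\G$. Our first result replaces $M'$ by the commutant of a subalgebra.

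\begin{main}\label{A}
Suppose that $\G$ has an unbounded quasi-cocycle into a mixing representation $\pi$. Let $Q\subset M=A\rtimes\G$ be a quasi-regular von Neumann subalgebra, and assume one of the following:
\begin{enumerate}
\item[(a)] $Q$ contains $L\Lambda$ for a subgroup $\Lambda<\G$ on which $\pi$ is non-amenable;
\item[(b)] $\G$ is exact, $\pi$ is weakly contained in the regular representation, $A$ is amenable, and $Q$ has no amenable direct summand.
\end{enumerate}
Then $Q'\cap M^\omega\subset A^\omega\rtimes\G$.
\end{main}

The choice $Q=M$ in (a) gives the result of \cite{CSU} for mixing quasi-cocycles, now for every $A$. The choice of a tensor factor in (b) gives Chifan's primeness theorem for factors.

\begin{mcor}\label{B}
Let $\G$ be exact and non-amenable, with an unbounded quasi-cocycle into a mixing representation weakly contained in the regular one. If $Q\subset L\G$ is quasi-regular and has no amenable direct summand, then
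\[Q'\cap(L\G)^\omega=Q'\cap L\G,\]
and this algebra is atomic. In particular, if $\G$ is i.c.c., then every quasi-regular subfactor of $L\G$ is amenable or full, and $L\G$ is prime.
\end{mcor}

By \cite{HO} this applies to all exact acylindrically hyperbolic groups. These include the non-virtually abelian mapping class groups and ${\rm Out}(\mathbb F_n)$, $n\geq2$, whose exactness is proved in \cite{Kid,BGH}.

For $Q=M$ we can treat all families $\GG$ and determine the exact hypothesis. We call a subgroup $\Delta<\G$ \emph{subordinate to $\GG$} if $[\Delta:\Delta\cap\Sigma]<\infty$ for some $\Sigma\in\GG$. In that case $(A\rtimes\Delta)^\omega\subset(A\rtimes\Sigma)^\omega\vee M$.

\begin{main}\label{C}
The following are equivalent.
\begin{enumerate}
\item Every conjugation-invariant mean on $\G$ gives positive mass to some set $s\Sigma t$, with $s,t\in\G$ and $\Sigma\in\GG$.
\item There is a subgroup $\Delta$ subordinate to $\GG$ such that $(L\G)'\cap M^\omega\subset(A\rtimes\Delta)^\omega$ for every trace preserving action $\G\curvearrowright A$.
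\item There is a subgroup $\Delta$ subordinate to $\GG$ such that $M'\cap M^\omega\subset(A\rtimes\Delta)^\omega$ for every trace preserving action $\G\curvearrowright A$.
\end{enumerate}
They hold if $\G$ satisfies $\NC(\GG)$. They also hold if $H^n_b(\G,\pi)\neq0$ for some $n\geq2$ and some representation $\pi$ which is mixing relative to $\GG$.
\end{main}

Thus the main theorem of \cite{CSU} holds without amenability of $A$, and with a single subgroup that depends neither on the sequence nor on the action. In the last assertion $\pi$ may be amenable and the degree is arbitrary; quasi-cocycles produce classes of degree two only. This is a counterpart in bounded cohomology of Tucker-Drob's theorem that inner amenable groups have vanishing $\ell^2$-Betti numbers \cite{TD2}. For earlier work on the location of invariant means, see \cite{TD1,DTW}.

Our third theorem strengthens condition (1) to proper proximality in the sense of Boutonnet, Ioana, and Peterson \cite{BIP}.

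\begin{main}\label{D}
The group $\G$ is properly proximal relative to $\GG$ in each of the following cases:
\begin{enumerate}
\item $\G$ satisfies $\NC(\GG)$;
\item $H^2_b(\G,\pi)\ne0$ for some $\pi$ which is mixing relative to $\GG$;
\item $\G$ is exact and $H^n_b(\G,\pi)\neq0$ for some $n\geq2$ and some such $\pi$.
\end{enumerate}
\end{main}

The case of proper arrays is essentially in \cite{BIP}. Ding \cite{Din} proved proper proximality for exact groups with positive first $\ell^2$-Betti number, and Osin, Toyosawa, and Yang \cite{OTY} proved it for acylindrically hyperbolic groups. Part (1) contains both results. Part (2) covers the class $\mathcal C$ of Monod and Shalom \cite{MS}.

For weakly amenable groups, Theorem \ref{D} allows us to drop the non-amenability assumption on a regular subalgebra.

\begin{mcor}\label{E}
Let $\G$ be weakly amenable.
\begin{enumerate}
\item Suppose that $\G$ satisfies $\NC$, or that $H^n_b(\G,\pi)\neq0$ for some $n\geq 2$ and some mixing $\pi$. Then $L\G$ has no diffuse amenable regular subalgebra. For every free ergodic p.m.p.\ action $\G\curvearrowright Y$, the factor $L^\infty(Y)\rtimes\G$ has a unique Cartan subalgebra up to unitary conjugacy.
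\item If $\G$ is i.c.c.\ and as in Corollary \ref{B}, then $Q'\cap(L\G)^\omega=Q'\cap L\G$ is atomic for every diffuse regular subalgebra $Q\subset L\G$.
\end{enumerate}
\end{mcor}

For genuine cocycles the uniqueness statement is due to Popa and Vaes \cite{PV}.

Ideally, Theorem \ref{A} would hold for every non-amenable mixing $\pi$ and every quasi-regular $Q$ with no corner embedding into $A$. We do not prove this statement, which would exclude Cartan subalgebras in $L\G$ without weak amenability. We also leave open a version of Theorem \ref{A} for general families $\GG$, and whether exactness is needed in Theorems \ref{A}(b) and \ref{D}(3).

\subsection*{Outline of the paper}
Section 1 fixes terminology and recalls the facts we use. Section 2 proves a multiplicity bound for products of quasi-cocycle balls and applies it to asymptotic commutants; the main step is Proposition \ref{core}. Section 3 derives the results stated above.

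\section{Background and Methods}

\subsection{Arrays and quasi-cocycles}
Representations are unitary; orthogonal ones are replaced by their complexifications. A subset of $\G$ is \emph{small} if it is covered by finitely many sets $s\Sigma t$ with $\Sigma\in\GG$. A representation $\pi$ on $\HH$ is \emph{mixing relative to $\GG$} if $\{z:|\ip{\pi_z\xi}{\eta}|\geq\ve\}$ is small for all $\xi,\eta\in\HH$ and $\ve>0$. It is \emph{mixing} if these sets are finite. It is \emph{amenable} if $\BB(\HH)$ has an ${\rm Ad}\,\pi$-invariant state, equivalently if $\pi\otimes\bar\pi$ has almost invariant vectors \cite{Bek}.

A \emph{quasi-cocycle} is a map $q:\G\to\HH$ such that, for some $D>0$,
\[\|q(gh)-q(g)-\pi_gq(h)\|\leq D\qquad(g,h\in\G).\]
After the bounded change to $\frac12(q(g)-\pi_gq(g^{-1}))$, cf.\ \cite{Tho}, we may assume that $q(g)=-\pi_gq(g^{-1})$. The balls
\[B_R=\{z\in\G:\|q(z)\|\leq R\}\]
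are then symmetric. They may be infinite. If $q$ is unbounded, then for each $L$ there is an infinite sequence $(g_i)$ with
\begin{equation}\label{sep}
\|q(g_i^{-1}g_j)\|\geq L\qquad(i\neq j).
\end{equation}
It suffices to let $\|q(g_i)\|$ increase by at least $L+D$ at each step.

A \emph{symmetric array} is a map $q:\G\to\HH$ with $q(g)=\pi_gq(g^{-1})$ and $\sup_z\|q(gz)-\pi_gq(z)\|<\infty$ for every $g$. It is \emph{proper relative to $\GG$} if all its balls are small.

Both kinds of maps satisfy $\sup_z\|q(gzh)-\pi_gq(z)\|<\infty$ for all $g,h$. For $T\in\BB(\HH)$ put $f_T(z)=\ip{Tq(z)}{q(z)}/\|q(z)\|^2$, using a fixed state on $\BB(\HH)$ where $q(z)=0$. The map $T\mapsto f_T\in\ell^\infty(\G)$ is unital and completely positive (u.c.p.), and
\begin{equation}\label{fT}
f_{\pi_gT\pi_g^*}(gzh)-f_T(z)\longrightarrow0\quad\text{as }\|q(z)\|\to\infty .
\end{equation}

\subsection{Bounded cohomology and exactness}
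We compute $H_b^n(\G,\pi)$ from bounded equivariant maps $c:\G^{n+1}\to\HH$ with the homogeneous coboundary $\partial$. Extend a cocycle $c$ multilinearly to finitely supported probability measures on $\G$. The cocycle identity persists. If $\alpha$ assigns such a measure to each $g\in\G$, put
\[k_\alpha(g_0,\dots,g_{n-1})=\sum_{j=0}^{n-1}(-1)^jc(g_0,\dots,g_j,\alpha(g_j),\dots,\alpha(g_{n-1})).\]
Then $\|k_\alpha\|_\infty\leq n\|c\|_\infty$, and the usual prism identity reads
\begin{equation}\label{prism}
\partial k_\alpha(g_0,\dots,g_n)=c(\alpha(g_0),\dots,\alpha(g_n))-c(g_0,\dots,g_n).
\end{equation}

The group $\G$ is exact if and only if there are finite sets $F_i\subset\G$ and maps $\G\ni z\mapsto\nu_i^z\in{\rm Prob}(F_i)$ such that
\begin{equation}\label{exact}
\lim_i\sup_z\|\nu_i^{gz}-g\nu_i^z\|_1=0\qquad(g\in\G).
\end{equation}
Weakly amenable groups are exact. See \cite[Chapters 5 and 12]{BO} for both facts.

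\subsection{Crossed products and their subalgebras}
Let $M_0\subset M$ be the algebraic crossed product. For $V\subset\G$, let $P_V$ be the projection of $L^2(M)$ onto the closed span of $Au_z$, $z\in V$. It belongs to the basic construction $\langle M,e_A\rangle$, which carries the trace ${\rm Tr}(xe_Ay)=\tau(xy)$. An element $(x_n)\in M^\omega$ is orthogonal to $A^\omega\rtimes\G$ exactly when $\lim_\omega\|P_Fx_n\|_2=0$ for every finite $F$.

Subalgebras are unital. The \emph{quasi-normalizer} of $Q\subset M$ is the $*$-algebra of those $v\in M$ for which there are $v_1,\dots,v_l\in M$ with $Qv\subset\sum_iv_iQ$ and $vQ\subset\sum_iQv_i$. We call $Q$ \emph{quasi-regular} if this algebra is weakly dense. Regular subalgebras are quasi-regular.

Given such a $v$, we may take the $v_i$ to be contractions. There is then a constant $\kappa$ such that each contraction $a\in Q$ admits a decomposition
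\begin{equation}\label{qn}
av=\sum_{i=1}^lv_ib_i(a),\qquad b_i(a)\in Q,\quad\|b_i(a)\|\leq\kappa .
\end{equation}
Indeed, let $K$ be the kernel of the map $Q^l\to M$, $(b_i)\mapsto\sum v_ib_i$. The linear map $Q\to Q^l/K$ induced by $a\mapsto av$ has closed graph, and so is bounded.

We also use Popa's criterion \cite[Section 2]{Pop}: if no corner of $Q$ embeds into $A$ inside $M$, then there is a net of unitaries $a_\iota\in Q$ with $\|E_A(ya_\iota y')\|_2\to0$ for all $y,y'\in M$. Choosing unitaries successively from this net, we obtain for every $J\geq1$
\begin{equation}\label{orth}
a_1,\dots,a_J\in\mathcal U(Q)\quad\text{with}\quad\sum_{j,k}\|E_A(a_k^*a_j)\|_2^2\leq2J .
\end{equation}

\subsection{Proper proximality}
Let $X\subset\beta\G$ be the compact set of ultrafilters containing no small set. It is invariant under left and right translations. The group $\G$ is \emph{properly proximal relative to $\GG$} if the algebra of right-invariant elements of $C(X)^{**}$ has no left-invariant state. By \cite[Theorem 4.3]{BIP}, one may equivalently use $C(X)$ in place of $C(X)^{**}$, and for $\GG=\{\{e\}\}$ this is proper proximality.

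\section{Technical Results}

In this section $\pi$ is mixing and $q$ is an unbounded quasi-cocycle into $\pi$. The first lemma refines the malnormality of balls established in \cite[Section 2]{CSU}. What matters is that the constant $d$ does not depend on the translating sets $E$ and $E'$.

\begin{lemma}\label{mult}
Let $R\geq D$ and let $g\in\G$ satisfy $\|q(g)\|\geq24R$. There are an integer $d$ and, for each finite $E\subset\G$, a finite set $F(E)\subset\G$ with the following property. For all finite $E,E'\subset\G$ the map
\[E\,(B_R\setminus F(E))\ \times\ (B_R\setminus F(E'))\,E'\longrightarrow\G,\qquad(s,t)\mapsto sgt,\]
is at most $d$-to-one.
\end{lemma}

\begin{proof}
Put $\eta=q(g)$. By mixing, the set $Z=\{h:|\ip{\pi_h\eta}{\eta}|\geq\frac12\|\eta\|^2\}$ is finite. Let $d=|Z|$. Let $F(E)$ be the set of $z\in\G$ such that
\[\max\{|\ip{\pi_{z^{-1}}q(k)}{\eta}|,\ |\ip{\pi_{gz}q(k)}{\eta}|\}>R\|\eta\|\]
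for some $k\in E^{-1}E\cup EE^{-1}$. This set is finite, again by mixing.

Suppose that $sgt=s_1gt_1$ for two pairs in the domain. Put $h=s_1^{-1}s$ and $w=t_1t^{-1}$, so that $hg=gw$. We can write $h=z_1^{-1}kz$ with $z,z_1\in B_R\setminus F(E)$ and $k\in E^{-1}E$. Then $\|q(h)-\pi_{z_1^{-1}}q(k)\|\leq2R+2D\leq4R$, and hence
\[|\ip{q(h)}{\eta}|\leq5R\|\eta\| .\]
Similarly $w=y_1k'y^{-1}$ with $y,y_1\in B_R\setminus F(E')$ and $k'\in E'E'^{-1}$, which gives
\[|\ip{\pi_gq(w)}{\eta}|\leq5R\|\eta\| .\]
Expanding both sides of $q(hg)=q(gw)$ yields $\|q(h)+\pi_h\eta-\eta-\pi_gq(w)\|\leq2R$. Therefore
\[\bigl|\ip{\pi_h\eta}{\eta}-\|\eta\|^2\bigr|\leq12R\|\eta\|\leq\tfrac12\|\eta\|^2,\]
so $h\in Z$. Finally, $(s,t)$ and $h$ determine $(s_1,t_1)$.
\end{proof}

\begin{cor}\label{norm}
In the setting of Lemma \ref{mult}, let $y_1,\dots,y_J\in M_0$ be supported on $E(B_R\setminus F(E))$, and let $w_1,\dots,w_J\in M_0$ be supported on $(B_R\setminus F(E'))E'$. Then
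\[\Bigl\|\sum_jy_ju_gw_j\Bigr\|_2^2\leq d\sum_{j,k}\|E_A(y_k^*y_j)\|_2\,\|E_A(w_jw_k^*)\|_2 .\]
\end{cor}

\begin{proof}
The sum on the left equals $\sum_{s,t}\theta_{s,t}$, where
\[\theta_{s,t}=\sum_jP_{\{s\}}(y_j)u_gP_{\{t\}}(w_j)\in Au_{sgt}.\]
By Lemma \ref{mult} and the Cauchy--Schwarz inequality, its squared norm is at most
\[d\sum_{s,t}\|\theta_{s,t}\|_2^2=d\sum_{j,k}\tau\bigl(u_g^*E_A(y_k^*y_j)u_gE_A(w_jw_k^*)\bigr).\qedhere\]
\end{proof}

We say that $x=(x_n)\in M^\omega$ is \emph{concentrated on balls} if
\[\lim_{R\to\infty}\lim_{n\to\omega}\|x_n-P_{B_R}x_n\|_2=0 .\]
Every element of $A^\omega\rtimes\G$ has this property. The next proposition proves the converse inside $Q'\cap M^\omega$. It uses neither exactness nor non-amenability. Averaging over one of two commuting algebras is also the method of \cite{Chi} for tensor products. Here we know nothing about the Fourier supports of the unitaries being averaged, and the uniformity in Lemma \ref{mult} compensates for this.

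\begin{prop}\label{core}
Let $Q\subset M$ be quasi-regular and satisfy \eqref{orth} for every $J$. If $x\in Q'\cap M^\omega$ is concentrated on balls, then $x\in A^\omega\rtimes\G$.
\end{prop}

\begin{proof}
The conditional expectation onto $A^\omega\rtimes\G$ preserves $Q'\cap M^\omega$. We may therefore suppose, for a contradiction, that $x=(x_n)$ is non-zero and orthogonal to $A^\omega\rtimes\G$, with $\|x_n\|\leq1$. Put $\delta=\frac12\|x\|_2^4$ and $\ve=\delta/20$. Choose $R\geq D$ with $\lim_\omega\|x_n-P_{B_R}x_n\|_2<\ve$. Then
\begin{equation}\label{tail}
\lim_{n\to\omega}\|x_n-P_{B_R\setminus F}x_n\|_2<\ve\quad\text{for every finite }F\subset\G,
\end{equation}
and the same holds for $x_n^*$.

\medskip
\noindent{\bf Step 1.} {\it Choice of the constants.}
Let $r\in M$ be the weak limit of $x_nx_n^*$ along $\omega$, so that $\tau(r)^2=2\delta$. Take $(g_i)$ as in \eqref{sep} with $L=24R$. For every $k$,
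\[\Bigl\|\frac1k\sum_{i\leq k}u_{g_i}ru_{g_i}^*\Bigr\|_2^2\geq\tau(r)^2=2\delta,\]
and the diagonal terms contribute at most $1/k$. Hence some $g=g_i^{-1}g_j$ with $i\ne j$ satisfies
\begin{equation}\label{rec}
\lim_{m\to\omega}\lim_{n\to\omega}\|x_m^*u_gx_n\|_2^2=\tau(ru_gru_g^*)>\delta .
\end{equation}
Let $d$ and $F(\cdot)$ be given by Lemma \ref{mult} for $R$ and $g$. By Kaplansky's theorem, the quasi-normalizer of $Q$ contains a contraction $v$ with $\|v-u_g\|_2<\ve$. Take $v_1,\dots,v_l$ and $\kappa$ as in \eqref{qn}.

The numbers $d,l,\kappa$ are now fixed. Let $J$ be arbitrary, take $a_1,\dots,a_J$ as in \eqref{orth}, and put $b_{ij}=b_i(a_j)$.

\medskip
\noindent{\bf Step 2.} {\it The left factors.}
Choose contractions $a_j^0\in M_0$ with $\|a_j-a_j^0\|_2<\ve$, and a finite set $E$ containing their supports. By \eqref{tail} and \eqref{rec} we can fix $m$ such that, for all $j$,
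\[\|[x_m^*,a_j]\|_2<\ve,\qquad\|x_m^*-P_{B_R\setminus F(E)}x_m^*\|_2<\ve,\qquad\lim_{n\to\omega}\|x_m^*u_gx_n\|_2^2>\delta .\]
Then $x_m^*a_j$ is at distance less than $3\ve$ from $a_j^0P_{B_R\setminus F(E)}(x_m^*)$, a vector supported on $E(B_R\setminus F(E))$. So there is a finite set $V\subset E(B_R\setminus F(E))$ for which the elements $y_j=P_V(x_m^*a_j)\in M_0$ satisfy
\begin{equation}\label{yj}
\|y_j-x_m^*a_j\|_2<3\ve .
\end{equation}
The operator $T=P_Vx_m^*$ is a contraction in $\langle M,e_A\rangle$, and $y_je_A=Ta_je_A$. Consequently
\begin{equation}\label{bessel}
\begin{split}
\sum_{j,k}\|E_A(y_k^*y_j)\|_2^2&=\Bigl\|T\Bigl(\sum_ja_je_Aa_j^*\Bigr)T^*\Bigr\|_{2,\rm Tr}^2\\
&\leq\sum_{j,k}\|E_A(a_k^*a_j)\|_2^2\leq2J .
\end{split}
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it The right factors.}
Choose $c_{ij}\in M_0$ with $\|c_{ij}\|\leq\kappa$ and
\begin{equation}\label{cij}
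\|y_j\|\sum_i\|c_{ij}^*-b_{ij}\|_2<\ve\qquad(1\leq j\leq J).
\end{equation}
Let $E'$ be a finite set containing their supports. Next fix $n$ and a finite set $V'\subset B_R\setminus F(E')$ such that, with $w=P_{V'}x_n$ and for all $j$,
\begin{equation}\label{n}
\|w-x_n\|_2<\ve,\qquad\|y_j\|\sum_i\|[x_n,b_{ij}]\|_2<\ve,\qquad\|x_m^*u_gx_n\|_2^2>\delta .
\end{equation}
We have $E_A(ww^*)\leq E_A(x_nx_n^*)\leq1$. Thus the completely positive map $c\mapsto E_A(wcw^*)$ is contractive.

\medskip
\noindent{\bf Step 4.} {\it Two estimates for the averages.}
Put
\[\xi_i=\frac1J\sum_{j=1}^Jy_ju_gwc_{ij}\qquad(1\leq i\leq l).\]
Corollary \ref{norm} and \eqref{bessel} give
\begin{equation}\label{upper}
\|\xi_i\|_2^2\leq\frac{d\kappa^2}{J^2}\sum_{j,k}\|E_A(y_k^*y_j)\|_2\leq d\kappa^2\sqrt{2/J}.
\end{equation}
On the other hand, \eqref{cij}, \eqref{n}, and the identity $\sum_iv_ib_{ij}=a_jv$ show that for every $j$
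\[\Bigl|\sum_i\ip{y_ju_gwc_{ij}}{x_m^*v_ix_n}-\ip{y_ju_gw}{x_m^*a_jvx_n}\Bigr|\leq2\ve .\]
The element $x_m^*a_jvx_n$ is a contraction. By \eqref{yj}, \eqref{n}, and H\"older's inequality, $\|y_ju_gw-x_m^*a_ju_gx_n\|_1\leq4\ve$. Since $\|v-u_g\|_2<\ve$, we get
\[{\rm Re}\,\ip{y_ju_gw}{x_m^*a_jvx_n}\geq\|x_m^*a_ju_gx_n\|_2^2-5\ve\geq\|x_m^*u_gx_n\|_2^2-7\ve .\]
Averaging over $j$ and using \eqref{upper}, we obtain
\[\frac\delta2<\delta-9\ve\leq{\rm Re}\sum_{i=1}^l\ip{\xi_i}{x_m^*v_ix_n}\leq l\kappa\sqrt d\,(2/J)^{1/4}.\]
This is impossible for large $J$.
\end{proof}

Concentration on balls comes from spectral gap, as in \cite{Oz1,CS,CSU}. We include a proof in the generality we need. The passage through the bidual is in the spirit of \cite{BC}.

\begin{prop}\label{gap}
Under either assumption (a) or (b) of Theorem \ref{A}, every $x\in Q'\cap M^\omega$ is concentrated on balls.
\end{prop}

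\begin{proof}
Let $\KK\supset L^2(M^\omega)$ be the Hilbert space ultrapower of $L^2(M)$. Let $C$ be the norm closure of $M_0$, acting on $\KK$ on the left by $\lambda$ and on the right by $\rho$. The algebra $\ell^\infty(\G)$ acts on $L^2(M)$, and hence on $\KK$, by $au_z\mapsto f(z)au_z$. This action commutes with $\lambda(A)$ and $\rho(A)$.

Consider the projection $p=\bigwedge_R(1-P_{B_R})$ on $\KK$. Every set $gB_Rh$ lies in a ball, so $p$ commutes with $\lambda(C)$ and $\rho(C)$. We must show that $px=0$.

Let $\Psi(T)$ be the action of $f_T$ on $p\KK$. By \eqref{fT}, the u.c.p.\ map $\Psi$ satisfies
\[\Psi(\pi_gT\pi_g^*)=\lambda(u_g)\Psi(T)\lambda(u_g)^*.\]
Its range generates an abelian von Neumann algebra $\DD$ which commutes with $\lambda(A)$ and $\rho(C)$.

\medskip
\noindent{\bf Case (a).}
The vector $px$ commutes with $u_h$ for $h\in\Lambda$. So $T\mapsto\ip{\Psi(T)px}{px}$ is a $\Lambda$-invariant positive functional on $\BB(\HH)$. It must vanish, and $px=0$.

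\medskip
\noindent{\bf Case (b).}
Restrict all operators to the closed span $\KK_0$ of $\DD pL^2(M^\omega)$. This subspace is invariant under $\DD$, $\lambda(C)$, and $\rho(C)$. The algebra $A$ acts normally on it on the left, because $\DD$ and $p$ commute with $\lambda(A)$. Put $\NN=(\DD\cup\lambda(C))''\subset\BB(\KK_0)$.

We first show that $\NN$ is injective. The algebra $\lambda(A)'$ is injective. Averaging over $\mathcal U(\DD)$ shows that $\NN_1=\lambda(A)'\cap\DD'$ is injective too. Note that $\DD$ is central in $\NN_1$.

Extend $\pi:C_r^*(\G)\to\BB(\HH)$ to a u.c.p.\ map on $\BB(\ell^2\G)$, restrict it to $\ell^\infty(\G)$, and compose with $\Psi$. This gives an equivariant u.c.p.\ map $\ell^\infty(\G)\to\DD$. Let $m_i(\gamma)$ be the image of the function $z\mapsto\nu_i^z(\gamma)$ from \eqref{exact}. Then $m_i(\gamma)\geq0$, $\sum_\gamma m_i(\gamma)=1$, and
\[\Bigl\|\sum_\gamma|\lambda(u_g)m_i(\gamma)\lambda(u_g)^*-m_i(g\gamma)|\Bigr\|\to0\qquad(g\in\G).\]
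Any pointwise weak$^*$ cluster point of the maps
\[S\mapsto\sum_\gamma m_i(\gamma)\lambda(u_\gamma)S\lambda(u_\gamma)^*\]
is thus a conditional expectation of $\NN_1$ onto its $\G$-fixed subalgebra, which is $\NN'$. Hence $\NN'$ is injective, and so is $\NN$.

Let $W:L^2(M^\omega)\to\KK_0$ be the restriction of $p$, and put $\Theta(S)=W^*SW$ for $S\in\NN$. The map $\Theta$ is normal and $C$-bimodular. Its range commutes with the right action of $C$ on $L^2(M^\omega)$, and therefore with that of $M$.

Extend $\lambda$ normally to $C^{**}\to\NN$. Identify $M$ with the central summand of $C^{**}$ supporting the normal surjection $C^{**}\to M$. Restriction gives a normal, possibly non-unital, $*$-homomorphism $\iota:M\to\NN$. By normality,
\[\Theta(\iota(a)S)=a\Theta(S),\qquad\Theta(S\iota(a))=\Theta(S)a\qquad(a\in M).\]
Since $x$ commutes with $Q$, the functional $\phi(S)=\ip{\Theta(S)x}{x}$ is $\iota(Q)$-central. Moreover $\phi(\iota(1))=\|px\|^2$.

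By injectivity, $\iota$ extends to a completely positive contraction $\BB(L^2M)\to\NN$, which is automatically $M$-bimodular. Composing it with $\phi$ gives a $Q$-central positive functional on $\BB(L^2M)$ which is normal on $M$ and has mass $\|px\|^2$. If $px\neq0$, the support of its restriction to $Q$ defines an amenable direct summand of $Q$, contrary to assumption.
\end{proof}

\section{Asymptotic Commutants, Proper Proximality, and Central Sequences}

\subsection{Quasi-regular subalgebras}

\begin{proof}[Proof of Theorem \ref{A}]
In case (a) the group $\Lambda$ is infinite, and distinct unitaries $u_h$, $h\in\Lambda$, satisfy \eqref{orth}. In case (b) no corner of $Q$ embeds into the amenable algebra $A$, so \eqref{orth} follows from Popa's criterion. Now apply Propositions \ref{gap} and \ref{core}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Theorem \ref{A}(b) with $A=\mathbb C$ gives $Q'\cap M^\omega=Q'\cap M$. In particular $(Q'\cap M)^\omega=Q'\cap M$, so this algebra has no diffuse summand. If $Q$ is a factor, then $Q'\cap Q^\omega\subset Q'\cap Q=\mathbb C$, so $Q$ is full. Finally, suppose that $M=Q_1\bar\otimes Q_2$ is a factor. One of the two tensor factors is non-amenable. It is regular, so the other is atomic.
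\end{proof}

\subsection{Proper proximality}

We use circumcenters of bounded subsets of a separable Hilbert space. The circumcenter lies in the closed convex hull and is equivariant under affine isometries. The pointwise circumcenter of a pointwise bounded countable family of Borel maps is Borel. To see this, choose approximate minimizers of the radius measurably from a countable dense set; they converge by uniform convexity.

\begin{proof}[Proof of Theorem \ref{D}]
Passing to a subrepresentation, we may assume that $\HH$ is separable. Suppose that $\varphi$ is a left-invariant state on the right-invariant part of $C(X)^{**}$. We can apply $\varphi$ to bounded right-invariant Borel functions on $X$, and weakly to $\HH$-valued ones. If $\pi$ is mixing relative to $\GG$, then $\pi_z\to0$ weakly as $z\to y\in X$.

\medskip
\noindent{\bf Case 1.} {\it Condition $\NC(\GG)$ holds.}
Let $X_\infty\subset X$ be the set of $y$ along which $\|q(z)\|\to\infty$. It is closed and invariant under both translations. For $y\in X_\infty$ put $\tilde f_T(y)=\lim_{z\to y}f_T(z)$. By \eqref{fT}, this function is right-invariant and depends equivariantly on $T$. If $q$ is a proper array, then $X=X_\infty$, and $T\mapsto\varphi(\tilde f_T)$ is an invariant state on $\BB(\HH)$. This is a contradiction.

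Suppose now that $q$ is a quasi-cocycle. For $y\in X\setminus X_\infty$, let $\bar q(y)$ be the weak limit of $q(z)$ as $z\to y$. Then
\[\|\bar q(gy)-q(g)-\pi_g\bar q(y)\|\leq D,\qquad\|\bar q(yh)-\bar q(y)\|\leq D,\]
the second inequality by mixing. Let $p(y)$ be the circumcenter of $\{\bar q(yh):h\in\G\}$. The Borel map $p$ is right-invariant and lies within $D$ of $\bar q$. Thus
\begin{equation}\label{p}
\|p(gy)-q(g)-\pi_gp(y)\|\leq3D .
\end{equation}
By \eqref{sep} and \eqref{p}, the set $U_R=\{y\in X\setminus X_\infty:\|p(y)\|\leq R\}$ has infinitely many disjoint left translates. Hence $\varphi(1_{U_R})=0$ for every $R$.

Extend $\tilde f_T$ to $X$ by $\tilde f_T(y)=\ip{Tp(y)}{p(y)}/\|p(y)\|^2$, using a fixed state where $p(y)=0$. By \eqref{p},
\[\lim_{R\to\infty}\ \sup_{y\notin U_R}|\tilde f_{\pi_gT\pi_g^*}(gy)-\tilde f_T(y)|=0 .\]
So $T\mapsto\varphi(\tilde f_T)$ is again an invariant state, a contradiction.

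\medskip
\noindent{\bf Case 2.} {\it Degree two.}
We show that every bounded $2$-cocycle $c$ is a coboundary. For $y\in X$ define the weak limits
\[\bar c(g_0,g_1,y)=\lim_{z\to y}c(g_0,g_1,z),\qquad\beta_g(y,h)=\lim_{z\to y}c(g,z,zh).\]
The cocycle identity at $(g_0,g_1,g_2,z)$ gives $\partial\bar c(\cdot,\cdot,y)=c$. At $(g_0,g_1,z,zh)$ and at $(g,z,zh,zhk)$ it gives
\begin{align*}
\bar c(g_0,g_1,yh)-\bar c(g_0,g_1,y)&=\beta_{g_0}(y,h)-\beta_{g_1}(y,h),\\
\beta_g(y,hk)&=\beta_g(y,h)+\beta_g(yh,k).
\end{align*}
The second identity uses that $c(z,zh,zhk)=\pi_zc(e,h,hk)$ tends weakly to zero.

Let $p_g(y)$ be the circumcenter of $\{\beta_g(y,k):k\in\G\}$. The second identity shows that $\beta_g(y,h)=p_g(y)-p_g(yh)$. By the first identity,
\[b(g_0,g_1,y)=\bar c(g_0,g_1,y)+p_{g_0}(y)-p_{g_1}(y)\]
is right-invariant in $y$. It is also bounded, Borel, and equivariant under simultaneous left translation, and $\partial b(\cdot,\cdot,y)=c$. Applying $\varphi$ in the variable $y$ gives a bounded equivariant primitive of $c$.

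\medskip
\noindent{\bf Case 3.} {\it Exact groups.}
Let $c$ be a bounded $n$-cocycle. With $\nu_i$ as in \eqref{exact}, put $\alpha_{i,z}(g)=z\nu_i^{z^{-1}g}$. This probability measure is supported on $zF_i$, and
\[\alpha_{i,\gamma z}(\gamma g)=\gamma\alpha_{i,z}(g),\qquad\lim_i\sup_{g,z}\|\alpha_{i,zh}(g)-\alpha_{i,z}(g)\|_1=0\quad(\gamma,h\in\G).\]
For $\mathbf g\in\G^n$ and $\eta\in\HH$, the function $z\mapsto\ip{k_{\alpha_{i,z}}(\mathbf g)}{\eta}$ is bounded by $n\|c\|_\infty\|\eta\|$ and defines an element of $C(X)$. Let $K(\mathbf g,\eta)\in C(X)^{**}$ be its weak$^*$ limit as $i\to\omega$. By the second property above, $K(\mathbf g,\eta)$ is right-invariant. Define a bounded cochain $k$ by
\[\ip{k(\mathbf g)}{\eta}=\varphi(K(\mathbf g,\eta)).\]
The first property and the invariance of $\varphi$ make $k$ equivariant.

For fixed $i$, the vector $c(\alpha_{i,z}(g_0),\dots,\alpha_{i,z}(g_n))$ lies in the convex hull of $\pi_zc(F_i^{n+1})$. Since $F_i$ is finite, this vector tends weakly to zero as $z\to y\in X$. Now \eqref{prism} gives $\partial k=-c$. Hence $H^n_b(\G,\pi)=0$.
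\end{proof}

\subsection{Central sequences of the crossed product}

The convolution semigroup of invariant means used below was studied in \cite{TD1}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathfrak M$ be the set of conjugation-invariant means on $\G$. It is weak$^*$ compact, convex, and closed under convolution. For a representation $\sigma$, the weak integrals $\sigma(m)=\int\sigma_z\,dm(z)$ are contractions, and $\sigma(m*m')=\sigma(m)\sigma(m')$.

\medskip
$(1)\Rightarrow(2)$. Let $\sigma=\bigoplus_{\Sigma\in\GG}\ell^2(\G/\Sigma)$. We claim that $\sigma(\mathfrak M)$ fixes a non-zero vector. Suppose not. For $\xi$ in any finite multiple of $\sigma$, the vector of least norm in the weakly compact convex set $\sigma(\mathfrak M)\xi$ is fixed, and hence is zero. By compactness, $\sigma(m)=0$ for some $m\in\mathfrak M$. Then
\[m(s\Sigma t)=\ip{\sigma(m)\delta_{t^{-1}\Sigma}}{\delta_{s\Sigma}}=0\]
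for all $s,t,\Sigma$, contrary to (1).

So there are $\Sigma\in\GG$ and $0\neq\xi\in\ell^2(\G/\Sigma)$ with $\int\|\sigma_z\xi-\xi\|^2dm(z)=0$ for all $m\in\mathfrak M$. Let $S\subset\G/\Sigma$ be the finite set on which $|\xi|$ is maximal, and let $\Delta$ be its setwise stabilizer. The number $\|\sigma_z\xi-\xi\|$ is bounded away from zero for $z\notin\Delta$. Hence $m(\Delta)=1$ for all $m\in\mathfrak M$. The same holds for conjugates of $\Delta$, so we may translate $S$ to contain the trivial coset. Then $[\Delta:\Delta\cap\Sigma]\leq|S|$.

Now let $x=(x_n)\in(L\G)'\cap M^\omega$ with $\|x\|_2=1$, and put $f_n(z)=\|P_{\{z\}}x_n\|_2$. We have $\|f_n(g\cdot g^{-1})-f_n\|_2\leq\|[x_n,u_g]\|_2$. Thus $m(V)=\lim_\omega\|P_Vx_n\|_2^2$ defines an element of $\mathfrak M$. Since $m(\Delta)=1$, we get $x\in(A\rtimes\Delta)^\omega$.

\medskip
$(2)\Rightarrow(3)$ is immediate.

\medskip
$(3)\Rightarrow(1)$. Suppose that $m\in\mathfrak M$ vanishes on all small sets, so that $m(\Delta)=0$. Day's convexity argument gives finitely supported unit vectors $\xi_k\in\ell^2(\G\setminus\Delta)$ which are asymptotically invariant under conjugation.

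We build groups $\G=\G_0\subset\G_1\subset\cdots$ with compatible retractions $\theta$ onto $\G$. Let $\G_{k+1}$ be the semidirect product of the free group on symbols $t_{k,z}$, $z\in\G$, by $\G_k$, where
\[\gamma t_{k,z}\gamma^{-1}=t_{k,\theta(\gamma)z\theta(\gamma)^{-1}}\quad(\gamma\in\G_k),\qquad\theta(t_{k,z})=z .\]
The union of these groups is $\ker\theta\rtimes\G$. Its von Neumann algebra is $M=A\rtimes\G$ with $A=L(\ker\theta)$.

Put $x_k=\sum_z\xi_k(z)u_{t_{k,z}}$. Then $\|x_k\|_2=1$, and $\|x_k\|\leq2$ by Haagerup's inequality \cite{Haa}. For each $\gamma$ in the union and all large $k$,
\[\|[x_k,u_\gamma]\|_2=\|\xi_k(\theta(\gamma)\cdot\theta(\gamma)^{-1})-\xi_k\|_2\to0 .\]
So $(x_k)\in M'\cap M^\omega$. But $E_{A\rtimes\Delta}(x_k)=0$, which contradicts (3).

\medskip
It remains to check the two sufficient conditions. Suppose again that $m\in\mathfrak M$ vanishes on all small sets. It defines a conjugation-invariant probability measure on $X$, and hence a left-invariant state on the right-invariant part of $C(X)^{**}$. By Theorem \ref{D}, condition $\NC(\GG)$ fails.

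Next let $\pi$ be mixing relative to $\GG$, so that $\pi(m)=0$, and let $c$ be a bounded $n$-cocycle. Write $k_z=k_\alpha$ for $\alpha(g)=\delta_{zg}$. By \eqref{prism} and the equivariance of $c$,
\[\partial k_z=\pi_zc-c,\qquad k_{\gamma z\gamma^{-1}}(\gamma\mathbf g)=\pi_\gamma k_z(\mathbf g).\]
The weak integral $k=\int k_z\,dm(z)$ is therefore bounded and equivariant, and $\partial k=-c$. Thus $H^n_b(\G,\pi)=0$.
\end{proof}

\subsection{Weakly amenable groups}

\begin{proof}[Proof of Corollary \ref{E}]
(1) The group $\G$ is exact, so it is properly proximal by Theorem \ref{D}. The uniqueness of the Cartan subalgebra holds for all weakly amenable, properly proximal groups \cite[Theorem 1.5]{BIP}.

For the remaining assertion we follow the argument given for Cartan subalgebras in \cite{BIP}. Let $Q\subset M=L\G$ be diffuse, amenable, and regular. By \cite[Theorem B]{Oz2}, its normalizer acts weakly compactly on it. By \cite[Section 3]{OP}, there is then a state $\Omega$ on $\BB(L^2M)$ which restricts to the trace on $M$ and on $JMJ$, is $Q$-central, and is invariant under ${\rm Ad}(uJuJ)$ for every normalizing unitary $u$. Here $J$ is the canonical conjugation. Since $Q$ is diffuse, $\Omega$ vanishes on compact operators.

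Let $f\in\ell^\infty(\G)$ be right-invariant modulo $c_0(\G)$, and let $T\in MfM$. Then $T$ commutes with $JC_r^*(\G)J$ modulo compact operators. So
\[\Omega(JcJ\,T\,Jc^*J)=\Omega(T\,Jcc^*J)\qquad(c\in C_r^*(\G)).\]
Approximate a unitary $u\in M$ in $2$-norm by contractions $c$. The Cauchy--Schwarz inequality gives $\Omega(JuJ\,T\,Ju^*J)=\Omega(T)$. Hence $\Omega(uT)=\Omega(Tu)$ for all normalizing unitaries $u$ and all $T\in MfM$. By regularity and Cauchy--Schwarz, this extends to all $u\in M$. Thus $f\mapsto\Omega(f)$ is a left-invariant state on the right-invariant part of $C(X)$, a contradiction.

(2) The group $\G$ satisfies $\NC$, because a representation weakly contained in the regular representation of a non-amenable group is non-amenable. The largest central projection of $Q$ defining an amenable summand is fixed by the normalizer of $Q$. It is therefore central in the factor $L\G$. By (1) it is zero, and Corollary \ref{B} applies.
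\end{proof}

\begin{thebibliography}{99}

\bibitem{Bek} M. E. B. Bekka, {\it Amenable unitary representations of locally compact groups}, Invent. Math. {\bf 100} (1990).

\bibitem{BGH} M. Bestvina, V. Guirardel, and C. Horbez, {\it Boundary amenability of ${\rm Out}(F_N)$}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 55} (2022).

\bibitem{BC} R. Boutonnet and A. Carderi, {\it Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. {\bf 25} (2015).

\bibitem{BIP} R. Boutonnet, A. Ioana, and J. Peterson, {\it Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 54} (2021).

\bibitem{BO} N. P. Brown and N. Ozawa, {\it ${\rm C}^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. {\bf 88}, AMS, 2008.

\bibitem{Chi} I. Chifan, {\it Primeness for von Neumann algebras arising from negatively curved groups}, preprint (2026), arXiv:2612.21612.

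\bibitem{CS} I. Chifan and T. Sinclair, {\it On the structural theory of ${\rm II}_1$ factors of negatively curved groups}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 46} (2013).

\bibitem{CSU} I. Chifan, T. Sinclair, and B. Udrea, {\it Inner amenability for groups and central sequences in factors}, Ergodic Theory Dynam. Systems {\bf 36} (2016), arXiv:1307.5002.

\bibitem{Cho} M. Choda, {\it Inner amenability and fullness}, Proc. Amer. Math. Soc. {\bf 86} (1982).

\bibitem{Din} C. Ding, {\it First $\ell^2$-Betti number and proper proximality}, Adv. Math. {\bf 438} (2024).

\bibitem{DTW} B. Duchesne, R. Tucker-Drob, and P. Wesolek, {\it ${\rm CAT}(0)$ cube complexes and inner amenability}, Groups Geom. Dyn. {\bf 15} (2021).

\bibitem{Haa} U. Haagerup, {\it An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. {\bf 50} (1979).

\bibitem{HO} M. Hull and D. Osin, {\it Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. {\bf 13} (2013).

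\bibitem{Kid} Y. Kida, {\it The mapping class group from the viewpoint of measure equivalence theory}, Mem. Amer. Math. Soc. {\bf 196} (2008).

\bibitem{MS} N. Monod and Y. Shalom, {\it Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. {\bf 164} (2006).

\bibitem{OTY} D. Osin, K. Toyosawa, and Z. Yang, {\it A paradoxical route from hyperbolic geometry to proper proximality}, preprint (2026), arXiv:2609.21896.

\bibitem{Oz1} N. Ozawa, {\it Solid von Neumann algebras}, Acta Math. {\bf 192} (2004).

\bibitem{Oz2} N. Ozawa, {\it Examples of groups which are not weakly amenable}, Kyoto J. Math. {\bf 52} (2012).

\bibitem{OP} N. Ozawa and S. Popa, {\it On a class of ${\rm II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. {\bf 172} (2010).

\bibitem{Pet} J. Peterson, {\it $L^2$-rigidity in von Neumann algebras}, Invent. Math. {\bf 175} (2009).

\bibitem{Pop} S. Popa, {\it Strong rigidity of ${\rm II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. {\bf 165} (2006).

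\bibitem{PV} S. Popa and S. Vaes, {\it Unique Cartan decomposition for ${\rm II}_1$ factors arising from arbitrary actions of free groups}, Acta Math. {\bf 212} (2014).

\bibitem{Tho} A. Thom, {\it Low degree bounded cohomology and $L^2$-invariants for negatively curved groups}, Groups Geom. Dyn. {\bf 3} (2009).

\bibitem{TD1} R. Tucker-Drob, {\it Invariant means and the structure of inner amenable groups}, Duke Math. J. {\bf 169} (2020).

\bibitem{TD2} R. Tucker-Drob, {\it Vanishing of $\ell^2$-Betti numbers for inner amenable groups}, preprint (2026), arXiv:2608.08150.

\end{thebibliography}

\end{document}
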